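\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Phase diagram of any number of friendly walks above a sticky wall with multiple interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the phase diagram of $p$ friendly directed walks above a wall, for every $p$, when a site visited by exactly $j$ walks carries an arbitrary positive weight $w_j$. The case $p=2$ was solved by Owczarek, Rechnitzer and Wong. There are $p+1$ phases, separated by $p$ second-order and $\binom p2$ first-order boundaries. In the physical model where each walk gains the same energy at the wall, $w_j=a^j$, we prove that the walks adsorb one at a time, through exactly $p$ second-order transitions. The transition points $2=a_1<a_2<\cdots$ do not depend on $p$, and they converge to $4$ at an exponential rate. The number of adsorbed walks therefore diverges logarithmically as $a$ increases to $4$.
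\end{abstract}

\section{Introduction}

A polymer tethered to an attractive wall gains entropy by moving away and gains energy by staying close. The balance between the two produces the adsorption transition. When several polymers that cannot cross are tethered to the same wall they also compete for it. One would then like to know whether they adsorb together or in turn, what the order of each transition is, and how many of them the wall can hold.

Directed walks are a standard setting for such questions \cite{Fisher}. If the walks are non-intersecting then only the lowest can reach the wall. That model has been solved for any number of walks by Brak, Essam and Owczarek \cite{BEO,OEB} and by Krattenthaler \cite{Kr}, and it has a single transition. \emph{Friendly} walks may share sites and edges, so several can touch the wall at once. Owczarek, Rechnitzer and Wong \cite{ORW} solved the model of two friendly walks with a weight $a$ for single visits and $d$ for double visits. They found three phases, with two second-order boundaries and one first-order boundary. They also argued that the physical case $d=a^2$ has two transitions, at $a=2$ and $a\approx3.301$. Later exact solutions treat two mutually attracting walks near a wall \cite{TOR14}, related quarter-plane walks \cite{BOR}, and three walks without a wall \cite{TOR16,OR25}. We know of no analysis of multiple-visit interactions for three or more walks.

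The closest work on many polymers concerns continuum strings with two-body contact forces, studied by Bethe ansatz by Burkhardt and Schlottmann \cite{BS} and by Hiergeist, L\"assig and Lipowsky \cite{HLL}. There, mutually repelling strings leave the wall one at a time, at equally spaced values of the wall coupling, and the corresponding temperatures can have a finite limit. The picture of successive unbinding is theirs. Their method relies on the integrability of the continuum model.

Here we extend the phase diagram of \cite{ORW} to any number of walks and arbitrary positive weights, and find the order of every phase boundary (Theorem~\ref{thm:diagram}). A transition is second order when one walk adsorbs and first order when several adsorb together. When every walk receives the weight $a$ for each of its visits, we show that the $k$th walk adsorbs at a point $a_k$, that these points are strictly increasing, and that
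\begin{equation}\label{eq:rate}
 \tfrac29\,16^{-k}\le 4-a_k\le 12\cdot 2^{-k/800}
\end{equation}
(Theorem~\ref{thm:layers}). Our arguments do not need the generating function in closed form. We start from the primitive-piece factorisation used in \cite{ORW}, which is a form of Fisher's necklace construction \cite{Fisher}, and add the walks one at a time.

Section~\ref{sec:model} defines the model. In Section~\ref{sec:eqns} we relate $k$ walks to $k-1$ walks, and in Section~\ref{sec:threshold} we find the singularity produced by one walk above an adsorbed group. Section~\ref{sec:phases} gives the phase diagram and Section~\ref{sec:physical} treats the physical model. Section~\ref{sec:disc} discusses other choices of weights and what remains open.

\section{Model}\label{sec:model}

A configuration consists of $p$ walks $\varphi_1,\dots,\varphi_p$ of length $2n$, with steps $(1,\pm1)$, that start and end at height $0$ and satisfy
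\[
 0\le\varphi_1(t)\le\dots\le\varphi_p(t)\qquad(0\le t\le 2n).
\]
A time $t>0$ at which exactly $j$ walks have height $0$ is a \emph{$j$-fold visit}, and $m_j$ is the number of these. Given weights $w_1,\dots,w_p>0$, and with $w_0=1$, the partition function and reduced free energy are
\begin{equation}
 Z_{p,n}=\sum_{\varphi}\prod_{j=1}^p w_j^{m_j(\varphi)},\qquad
 \kappa_p=\lim_{n\to\infty}\frac1{2n}\log Z_{p,n}.
\end{equation}
The model of \cite{ORW} is $p=2$ with $(w_1,w_2)=(a,d)$. The order parameters are the densities $\mathcal D_j=\lim\langle m_j\rangle/2n$. Since $\log Z_{p,n}$ is convex in $\log w_j$, we have $\mathcal D_j=w_j\,\partial\kappa_p/\partial w_j$ wherever this derivative exists.

For $k\le p$, the $k$-walk model always uses the weights $w_1,\dots,w_k$. We normalise its generating function as
\begin{equation}
 G_k(z)=\sum_{n\ge0}4^{-kn}Z_{k,n}z^n,
\end{equation}
with $Z_{0,n}=1$. We write $C_n$ for the Catalan numbers and $C$ for an unspecified constant.

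\section{Functional equations}\label{sec:eqns}

\subsection{The transfer operator}

At even times the half-heights of $k$ walks form an element of
\[
 X_k=\{x\in\mathbb Z^k:0\le x_1\le\dots\le x_k\}.
\]
Let $J(x)$ be the number of zero coordinates of $x$, and let $N_k(x,x')$ be the number of ways of going from $x$ to $x'$ in two steps. Define an operator on $\ell^2(X_k)$ by
\begin{equation}
 T_k(x,x')=4^{-k}\sqrt{w_{J(x)}w_{J(x')}}\;N_k(x,x').
\end{equation}
The row sums of $N_k$ are at most $4^k$, and $N_k=B^{\mathsf T}B$ where $B$ is the one-step matrix. So $T_k$ is bounded, symmetric and positive semidefinite. It is also irreducible, with a positive diagonal. If $e$ is the unit vector at $(0,\dots,0)$, then $4^{-kn}Z_{k,n}=\langle e,T_k^ne\rangle$.

Put $\Lambda_k=\|T_k\|$, which is continuous in the weights, and $\Lambda_0=1$. By the spectral theorem $\lambda=\lim\langle e,T_k^ne\rangle^{1/n}$ exists and is at most $\Lambda_k$. If $f$ is a finitely supported unit vector, then $|f|\le CT_k^me$ for some $m$. Jensen's inequality gives $\langle f,T_kf\rangle^n\le\langle f,T_k^nf\rangle=O(\lambda^n)$. Hence $\lambda=\Lambda_k$ and
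\begin{equation}\label{eq:kappa}
 \kappa_k=k\log2+\tfrac12\log\Lambda_k .
\end{equation}

Next, test $T_k$ on $f(x_1,\dots,x_{k-1})f'(x_k)$, where $f$ has finite support and $f'$ is the normalised indicator of a long interval far above that support. This gives $\Lambda_k\ge\Lambda_{k-1}$. We measure the binding of the $k$th walk by
\begin{equation}
 \Delta_k=1-\Lambda_{k-1}/\Lambda_k\in[0,1).
\end{equation}
We also need $u_{k,n}=\Lambda_k^{-n}\langle e,T_k^ne\rangle$, which is at most $1$ and non-increasing in $n$.

\subsection{Primitive pieces}

Cutting a configuration of $k$ walks at its $k$-fold visits gives
\begin{equation}\label{eq:renewal}
 G_k(z)=\frac1{1-w_kP_k(z)},\qquad P_k(z)=\sum_{n\ge1}P_{k,n}z^n .
\end{equation}
Here $4^{kn}P_{k,n}$ is the weight of the \emph{primitive} configurations of length $2n$, those whose top walk touches the wall only at its ends, with the final factor $w_k$ omitted. Thus $P_k$ depends only on $w_1,\dots,w_{k-1}$.

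The top walk of a primitive configuration can be chosen in $C_{n-1}$ ways. The other walks form a configuration of the $(k-1)$-walk model, whose weight is the same except for a final factor $w_{k-1}$. Ignoring the constraint between the two parts, we obtain
\begin{equation}\label{eq:basic}
 w_{k-1}P_{k,n}\Lambda_{k-1}^{-n}\le 4^{-n}C_{n-1}\,u_{k-1,n}.
\end{equation}
We shall use this together with
\begin{equation}\label{eq:catalan}
 \sum_{n\ge1}4^{-n}C_{n-1}s^n=\tfrac12\bigl(1-\sqrt{1-s}\bigr).
\end{equation}

\subsection{Critical weights}\label{sec:critical}

By \eqref{eq:basic} and \eqref{eq:catalan}, $P_k$ converges at $1/\Lambda_{k-1}$, so we may define
\begin{equation}\label{eq:omega}
 \omega_k=\omega_k(w_1,\dots,w_{k-1})=\frac1{P_k(1/\Lambda_{k-1})}\ \ge\ 2w_{k-1}.
\end{equation}
Dominated convergence shows that $\omega_k$ is continuous. Also $\omega_1=2$.

If $w_k\le\omega_k$, then $G_k(z)$ is finite for $0<z<1/\Lambda_{k-1}$, and so $\Delta_k=0$. If $w_k>\omega_k$, then $1/\Lambda_k$ is the unique root of
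\begin{equation}\label{eq:root}
 w_kP_k(z)=1,\qquad 0<z<1/\Lambda_{k-1},
\end{equation}
and so $\Delta_k>0$. Equations \eqref{eq:omega} and \eqref{eq:root} determine $\omega_1,\Lambda_1,\omega_2,\Lambda_2,\dots$ in turn.

We record three consequences for $w_k>\omega_k$.
\begin{itemize}
\item By \eqref{eq:basic}, $P_k$ is jointly analytic in $z$ and the weights near the root. Its derivatives in $z$ and in each $w_j$, $1\le j<k$, are positive, since a primitive piece of length $4$ can contain a $j$-fold visit. So $\Lambda_k$ is analytic, with a positive derivative in each of $w_1,\dots,w_k$.
\item The pole of $G_k$ at $1/\Lambda_k$ shows that the spectral measure of $e$ has an atom at $\Lambda_k$. Thus $\Lambda_k^{-n}T_k^ne$ converges to an eigenvector of $T_k$ in $\ell^2(X_k)$, which is positive by irreducibility.
\item Since $1/\omega_k-1/w_k=P_k(1/\Lambda_{k-1})-P_k(1/\Lambda_k)$, we have
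\begin{equation}\label{eq:sqrt}
 \frac{w_{k-1}}{\omega_k}-\frac{w_{k-1}}{w_k}
 \le\sum_{n\ge1}4^{-n}C_{n-1}u_{k-1,n}\bigl(1-(1-\Delta_k)^n\bigr)
 \le\tfrac12\sqrt{\Delta_k}.
\end{equation}
\end{itemize}

\section{Solution of the functional equations near a threshold}\label{sec:threshold}

In this section we fix $w_1,\dots,w_{k-1}$ and suppose that $k=1$ or $w_{k-1}>\omega_{k-1}$. Write $\Lambda=\Lambda_{k-1}$ and
\begin{equation}\label{eq:xi}
 z=\Lambda^{-1}\cosh^{-2}(\xi/2),\qquad \xi\ge0 .
\end{equation}
We show that $P_k$ continues to an analytic function of $(\xi,w_1,\dots,w_{k-1})$ near $\xi=0$ and the given weights, and that
\begin{equation}\label{eq:linear}
 \partial_\xi P_k<0\quad\text{at }\xi=0 .
\end{equation}
For $k=1$ this is clear, since $P_1=\frac12(1-\tanh(\xi/2))$. For $k\ge2$ we expand a resolvent in a weighted space, as is done at the thresholds of Schr\"odinger operators \cite{JK}.

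\subsection{An equation for the top walk}

Let $G^*$ be the value of $G_k$ at $w_k=w_{k-1}$. Since $w_{k-1}P_k=1-1/G^*$, it is enough to prove both claims for $G^*$.

Put $c(s)=\sum c_ns^n=w_{k-1}P_{k-1}(s)$. Then $c(1/\Lambda)=1$, and the radius of convergence of $c$ is at least $1/\Lambda_{k-2}>1/\Lambda$. Let $Q$ be the operator $T_1$ for an unweighted walk. Its non-zero entries are $Q(y,y\pm1)=\frac14$, $Q(0,0)=\frac14$ and $Q(y,y)=\frac12$ for $y\ge1$.

Cut each configuration whenever the lowest $k-1$ walks are all on the wall. Let $4^{kn}M_n(y,y')$ be the weight of the resulting pieces of length $2n$ in which the top walk goes from height $2y$ to height $2y'$. With $M=\sum M_nz^n$ we have $G^*=\sum_{N\ge0}M^N(0,0)$. Time reversal shows that $M$ is symmetric.

If the top walk were allowed to cross the others, $M_n$ would be $c_nQ^n$. A crossing is impossible when $y\ge n$ or $y'\ge n$. So $c_nQ^n-M_n$ is supported on $y,y'<n$, and its entries are polynomials in the weights whose coefficients lie between $0$ and those of $c_n$. By \eqref{eq:basic} there is therefore an $\alpha>0$ such that
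\begin{equation}\label{eq:R}
 M=c(zQ)-R,\qquad |R(y,y')|\le Ce^{-\alpha(y+y')},
\end{equation}
uniformly in a complex neighbourhood of $\xi=0$ and the given weights.

For real $\xi>0$ we have $\|M\|\le c(z)<1$. Put $g=(1-c(zQ))^{-1}$ and $f=(1-M)^{-1}\delta_0$, where $\delta_0$ is the unit vector at $0$. Then
\begin{equation}\label{eq:fredholm}
 (1+gR)f=g\delta_0,\qquad G^*=f(0).
\end{equation}

\subsection{Continuation to $\xi=0$}

The coefficients of $c$ are non-negative and $c_1>0$, so the only zero of $1-c(s)$ in $|s|\le1/\Lambda$ is the simple zero $1/\Lambda$. By Rouch\'e's theorem there is still just one zero in a slightly larger disc for nearby complex weights. Hence
\[
 \frac1{1-c(s)}=\frac A{1-\Lambda s}+E(s),
\]
where $E$ is analytic in that disc, all terms are analytic in the weights, and $A>0$ for real weights. The resolvent of $Q$ follows from the one on $\mathbb Z$ by reflection in $y=-\frac12$, and we obtain
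\begin{equation}\label{eq:g}
 g(y,y')=A\coth(\xi/2)\bigl(e^{-\xi|y-y'|}-e^{-\xi(y+y'+1)}\bigr)+E(zQ)(y,y').
\end{equation}
The last term is uniformly bounded and even in $\xi$. So every entry of $g$ is analytic at $\xi=0$. Moreover $|g(y,y')|\le Ce^{\alpha(y+y')/4}$ for small complex $\xi$, and $|g(y,y')|\le C(1+\min(y,y'))$ for small real $\xi\ge0$. Expanding \eqref{eq:g} gives
\begin{equation}\label{eq:gprime}
 \partial_\xi g(y,y')\big|_{\xi=0}=-A\,\theta(y)\theta(y'),\qquad\theta(y)=2y+1 .
\end{equation}

Let $\mathcal H$ be the Hilbert space with squared norm $\sum e^{-\alpha y}|f(y)|^2$. The entries of $gR$ are $O(e^{\alpha y/4-\alpha y'})$. Thus $gR$ is an analytic family of Hilbert--Schmidt operators on $\mathcal H$, and $g\delta_0$ is an analytic family of vectors. It remains to show that $1+gR$ is injective at $\xi=0$. At that point the following hold.
\begin{enumerate}
\item[(i)] If $v$ decays exponentially, then $gv$ is bounded and $(1-c(zQ))gv=v$. This follows from the same identity for $\xi>0$ by dominated convergence.
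\item[(ii)] $M^N\one\to0$ pointwise as $N\to\infty$. Indeed $0\le M^N\le c(zQ)^N$ entrywise, and the latter is a convex combination of the $Q^n$ with $n\ge N$. Also $Q^n\one$ decreases to $0$, being the probability that a simple random walk stays non-negative for $2n$ steps.
\end{enumerate}

Suppose that $h\in\mathcal H$ and $h=-gRh$. The vector $Rh$ decays exponentially, so by (i) $h$ is bounded and $h=Mh$. By (ii), $h=0$. The Fredholm alternative now shows that $1+gR$ has an analytic inverse near $\xi=0$ and the given weights. So $f$ and $G^*$ are analytic there.

\subsection{The linear term}

Work at $\xi=0$ and put $\eta=(1+gR)^{-1}\theta$. Differentiating \eqref{eq:fredholm} and using \eqref{eq:gprime} gives
\[
 \partial_\xi f=-A\,\langle\theta,\delta_0-Rf\rangle\,\eta ,
\]
where the bracket is the unweighted sum over $y$. Since $g$ and $R$ are symmetric and $g(\delta_0-Rf)=f$,
\[
 \langle\theta,\delta_0-Rf\rangle=\langle\eta+gR\eta,\delta_0-Rf\rangle
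 =\eta(0)-\langle\eta,Rf\rangle+\langle R\eta,f\rangle=\eta(0).
\]
Therefore $\partial_\xi G^*=-A\,\eta(0)^2$.

Now $Q\theta=\theta$, so $c(zQ)\theta=\theta$. By (i), $\eta-\theta$ is bounded and $\eta=M\eta$. In particular $\eta$ is bounded below, so $\eta=M^N\eta\ge-CM^N\one$, and (ii) gives $\eta\ge0$. As $\eta$ is unbounded and $M(y,y+1)>0$ for all $y$, it follows that $\eta(0)>0$. This proves \eqref{eq:linear}.

\section{Analysis of phase structure and transitions}\label{sec:phases}

\subsection{Phases}

Put $v_k=w_k/\omega_k$. Each $\omega_k$ is positive and continuous, and depends only on the earlier weights. So $w\mapsto v$ is a homeomorphism of $(0,\infty)^p$. For $0\le k\le p$, define \emph{phase $k$} by
\begin{equation}\label{eq:phase}
 v_k>1,\qquad v_j<1\quad\text{for all }j>k .
\end{equation}
Here and below, a condition on $v_0$ is to be omitted. In this open set $\Lambda_p=\Lambda_k$. By Section~\ref{sec:critical}, $\kappa_p$ is analytic there, with $\mathcal D_j>0$ for $j\le k$ and $\mathcal D_j=0$ for $j>k$. Exactly the lowest $k$ walks are adsorbed.

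Any two phases $i<k$ meet along the hypersurface
\begin{equation}\label{eq:boundary}
 v_k=1,\qquad v_i>1,\qquad v_j<1\quad\text{for all }j>i,\ j\ne k .
\end{equation}
Near such a point $\Lambda_p=\Lambda_k$ and $\Lambda_{k-1}=\Lambda_i$, so
\begin{equation}\label{eq:local}
 \kappa_p=p\log2+\tfrac12\log\Lambda_i-\tfrac12\log(1-\Delta_k),
\end{equation}
and only the last term can be singular.

\subsection{Transitions at which one walk adsorbs}

Let $k=i+1$, so that Section~\ref{sec:threshold} applies. Then $\omega_k$ is analytic, since $1/\omega_k$ is the value of $P_k$ at $\xi=0$. By \eqref{eq:linear}, the equation $P_k=1/w_k$ has an analytic solution $\xi(w)$ near the boundary. It vanishes at $w_k=\omega_k$ and has a positive derivative in $w_k$. For $w_k>\omega_k$, equations \eqref{eq:root} and \eqref{eq:xi} give $\Delta_k=\tanh^2(\xi/2)$. Hence
\begin{equation}\label{eq:second}
 \Delta_k=F(w)\,\max(w_k-\omega_k,0)^2,
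\end{equation}
with $F$ positive and analytic near the boundary. The first derivatives of $\kappa_p$ are continuous, and its second derivative jumps along any smooth curve that crosses the boundary transversally.

\subsection{Transitions at which several walks adsorb}

Let $k\ge i+2$. Then $v_{k-1}<1$ and $\Lambda_{k-1}=\Lambda_{k-2}$, so \eqref{eq:renewal} gives
\[
 \sum_{n\ge1}u_{k-1,n}=\frac{v_{k-1}}{1-v_{k-1}} .
\]
Since $nC_{n-1}=\binom{2n-2}{n-1}\le4^{n-1}$, the bound \eqref{eq:basic} implies
\[
 zP_k'(z)\le\frac1{4(\omega_{k-1}-w_{k-1})}\qquad(0<z\le1/\Lambda_{k-1}).
\]
In phase $k$, differentiating \eqref{eq:root} gives $\mathcal D_k=1/(2w_kzP_k'(z))$ at $z=1/\Lambda_k$. Therefore
\begin{equation}\label{eq:jump}
 \lim_{w_k\downarrow\omega_k}\mathcal D_k\ \ge\ \frac{2(\omega_{k-1}-w_{k-1})}{\omega_k}\ >\ 0,
\end{equation}
whereas $\mathcal D_k=0$ in phase $i$.

\subsection{Phase diagram}

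A point that satisfies none of the conditions \eqref{eq:phase} and \eqref{eq:boundary} has at least two coordinates $v_j$ equal to $1$. We have thus proved the following.

\begin{theorem}\label{thm:diagram}
For every $p\ge1$ the model has the $p+1$ phases \eqref{eq:phase}. In phase $k$ the free energy is analytic and equals $\kappa_k+(p-k)\log2$, and $\mathcal D_j>0$ exactly when $j\le k$. Every pair of phases $i<k$ shares a boundary \eqref{eq:boundary}.
\begin{enumerate}
\item The $p$ boundaries with $k=i+1$ are analytic. The transition across them is second order, with a finite jump in the second derivative of the free energy.
\item The transition across the $\binom p2$ boundaries with $k\ge i+2$ is first order, and the jump in $\mathcal D_k$ satisfies \eqref{eq:jump}.
\end{enumerate}
These phases and boundaries cover the parameter space except for a set of codimension two.
\end{theorem}

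For $p=2$, phases $0$, $1$ and $2$ are the desorbed, $a$-rich and $d$-rich phases of \cite{ORW}.

\section{The equal energy model}\label{sec:physical}

We now take $w_j=a^j$, so that each walk receives a weight $a$ for each of its own visits. We must find which boundaries this curve crosses, and where.

\subsection{Two correlation inequalities}

We use two results on finite distributive lattices. The four functions theorem \cite{AD} states that if non-negative functions satisfy $f_1(\sigma)f_2(\tau)\le f_3(\sigma\wedge\tau)f_4(\sigma\vee\tau)$ for all $\sigma,\tau$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. The FKG inequality \cite{FKG} states that two decreasing functions have non-negative covariance under any probability measure with $\mu(\sigma)\mu(\tau)\le\mu(\sigma\wedge\tau)\mu(\sigma\vee\tau)$.

Our first inequality holds whenever $w_0,\dots,w_{k+1}$ is log-concave. It is a weighted form of the log-concavity of order polynomials \cite{Brenti}, and the argument follows that of Chan and Pak \cite{CP}. Encode a configuration of $m$ walks by
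\[
 \sigma(t,h)=\#\{i:\varphi_i(t)\le h\},\qquad 0\le h<\min(t,2n-t),\quad t+h\text{ even}.
\]
This is a bijection onto the maps with values in $\{0,\dots,m\}$ that satisfy $\sigma(t,h)\le\sigma(t\pm1,h+1)$ wherever both sides are defined. The weight of the configuration is $w_mW(\sigma)$, where $W(\sigma)=\prod_{0<t<n}w_{\sigma(2t,0)}$. On the lattice of such maps with $m=k+1$, take
\begin{align*}
 f_1(\sigma)&=W(\sigma), & f_2(\sigma)&=W(\sigma-1)\,\one[1\le\sigma\le k],\\
 f_3(\sigma)&=W(\sigma)\,\one[\sigma\le k], & f_4(\sigma)&=W(\sigma-1)\,\one[\sigma\ge1].
\end{align*}
The hypothesis of the four functions theorem holds because $w_iw_{j-1}\le w_jw_{i-1}$ for $i\ge j$. Together with $w_{k+1}w_{k-1}\le w_k^2$, the theorem gives $Z_{k+1,n}Z_{k-1,n}\le Z_{k,n}^2$. Hence
\begin{equation}\label{eq:concave}
 \Delta_{k+1}\le\Delta_k .
\end{equation}

For the second inequality give the top walk its own weight $b$, so that $w_j=a^j$ for $j<k$ and $w_k=a^{k-1}b$. Write $\Delta_k(a,b)$ for its binding, and $\Delta_k(a)=\Delta_k(a,a)$. Let $\nu(\varphi)$ be the number of visits made by a single walk $\varphi$. For $k\ge2$,
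\[
 \frac{Z_{k,n}}{Z_{k-1,n}}=\mathbb E_a[U],\qquad U=\sum_{\varphi\ge\varphi_{k-1}}b^{\nu(\varphi)},
\]
where the expectation is in the $(k-1)$-walk model. Its configurations form a distributive lattice under pointwise minimum and maximum. The function $V=\sum_{i<k}\nu(\varphi_i)$ is modular, so the weight $a^V$ satisfies the FKG condition. Both $U$ and $V$ are decreasing, and so $a\,\partial_a\mathbb E_a[U]=\operatorname{Cov}(U,V)\ge0$. Letting $n\to\infty$,
\begin{equation}\label{eq:monotone}
 \Delta_k(a,b)\text{ is non-decreasing in }a .
\end{equation}

\subsection{Successive transitions}

Put $b_k(a)=\omega_k/a^{k-1}$, so that $\Delta_k(a,b)>0$ exactly when $b>b_k(a)$. This function is continuous and at least $2$, and by \eqref{eq:monotone} it is non-increasing. So there is a unique $a_k$ with
\begin{equation}
 b_k(a_k)=a_k,
\end{equation}
and $v_k-1$ has the sign of $a-a_k$. We have $a_1=2$, and \eqref{eq:concave} gives $a_k\le a_{k+1}$.

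We prove by induction that these inequalities are strict. Suppose that $k=1$ or $a_{k-1}<a_k$. Then Section~\ref{sec:threshold} and \eqref{eq:second} apply to the $k$-walk model at $a=a_k$. In particular $b_k$ is analytic there. Since $b_k'\le0$, the function $w_k-\omega_k=a^{k-1}(a-b_k(a))$ has a positive derivative at $a_k$. Thus, near $a_k$,
\begin{equation}\label{eq:quadratic}
 \Delta_k(a)=F_k(a)\max(a-a_k,0)^2
\end{equation}
with $F_k$ positive and analytic. At $a=a_k$ itself, \eqref{eq:renewal} and \eqref{eq:linear} give $G_k(z)=O((1-\Lambda_kz)^{-1/2})$ as $z\uparrow1/\Lambda_k$. Since $u_{k,n}$ is non-increasing in $n$, this forces $u_{k,n}\to0$ at $a=a_k$.

Assume that $a_{k+1}=a_k$. For $a>a_k$ put $D=\Delta_{k+1}(a_k,a)>0$. By \eqref{eq:monotone}, \eqref{eq:concave} and \eqref{eq:quadratic},
\[
 D\le\Delta_{k+1}(a)\le\Delta_k(a)=O\bigl((a-a_k)^2\bigr).
\]
On the other hand, \eqref{eq:sqrt} for $k+1$ walks with weights $(a_k,a)$ gives
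\[
 \frac1{a_k}-\frac1a\le\sum_{n\ge1}4^{-n}C_{n-1}u_{k,n}\bigl(1-(1-D)^n\bigr),
\]
where $u_{k,n}$ is evaluated at $a_k$. For any $\varepsilon>0$, the finitely many terms with $u_{k,n}>\varepsilon$ contribute $O(D)$, and the rest contribute at most $\varepsilon\sqrt D/2$. So the right-hand side is $o(\sqrt D)=o(a-a_k)$ as $a\downarrow a_k$, a contradiction. Hence $a_k<a_{k+1}$.

\subsection{Asymptotics of the transition points: lower bound}

Let $\ell=k-J$ be the number of walks off the wall. Because the weights are multiplicative, splitting the walks into groups and ignoring the constraints between groups bounds $T_k$ entrywise by the tensor product of the operators of the groups.

Take $a=4$ and consider a move from $\ell=l$ to $\ell=l+d$, with $d\ge0$. The top $l$ walks are off the wall at both ends, and contribute an operator of norm at most $1$. The next $d$ walks leave the wall, and each contributes $\sqrt4/4=\frac12$. The others stay on the wall, and each contributes $4/4=1$. This block of $T_k$ therefore has norm at most $2^{-d}$, as does its transpose. Summing over the block diagonals gives $\Lambda_k\le\sum_{d\in\mathbb Z}2^{-|d|}=3$ at $a=4$.

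The entries of $T_k$ increase with $a$, and for $a\ge4$ they are at most $(a/4)^k$ times their values at $4$. Also $\Lambda_k\ge1$ and $\Lambda_k\ge\langle e,T_ke\rangle=(a/4)^k$. So for all $a>0$,
\begin{equation}\label{eq:three}
 1\le\frac{\Lambda_k}{\max(1,a/4)^k}\le3 .
\end{equation}

Now let $a\ge1$, and let $f\ge0$ be a unit vector on $X_{k-1}$. Define $\tilde f$ on $X_k$ by $\tilde f(0,x)=f(x)$, with $\tilde f=0$ when the first coordinate is positive. A walk that zigzags along the wall does not constrain the others, so
\begin{equation}\label{eq:shift}
 (T_k\tilde f)(0,x)=\frac a4\,(T_{k-1}f)(x).
\end{equation}
Moving every walk up twice shows that $(T_k\tilde f)(1,x_1+1,\dots,x_{k-1}+1)\ge4^{-k}f(x)$. Taking norms and optimising over $f$,
\[
 \Lambda_k^2\ge(a/4)^2\Lambda_{k-1}^2+16^{-k}.
\]
At $a=a_k$ we have $\Lambda_k=\Lambda_{k-1}$. It follows that $a_k<4$, and then \eqref{eq:three} gives $16-a_k^2\ge16^{1-k}/9$. As $4+a_k<8$, this is the lower bound in \eqref{eq:rate}.

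\subsection{Asymptotics of the transition points: upper bound}

Fix $p$ and set $a=4$. Write $T=T_p$, $\Lambda=\Lambda_p$ and $\Delta=\Delta_p(4)$, which is positive because $a_p<4$. Since $b_p(4)\le a_p$, the bound \eqref{eq:sqrt} gives $1/a_p-1/4\le\frac12\sqrt\Delta$. Hence
\begin{equation}\label{eq:convert}
 4-a_p\le8\sqrt\Delta ,
\end{equation}
and we must show that $\Delta$ is exponentially small in $p$.

The idea is that entropic repulsion allows only boundedly many walks between heights $r$ and $2r$. Lifting all $p$ walks off the wall is therefore exponentially unlikely unless the top walk is exponentially high. The localisation argument that makes this precise is modelled on those used to bound the number of electrons that a nucleus can bind \cite{CFKS,Lieb}.

Let $\psi>0$ be the unit eigenvector of $T$ from Section~\ref{sec:critical}, and let $\pi=\psi^2$, a probability measure. We now label the half-heights from the top, $y_1\ge\dots\ge y_p$, so that $y_i\ge1$ exactly when $\ell\ge i$.

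\paragraph{Three norm bounds.} If we split off a group of $m$ walks, the remaining walks contribute an operator of norm $\Lambda_{p-m}\le\Lambda$. Splitting off the top walk gives
\begin{equation}\label{eq:A}
 \|\one_ST\one_S\|\le\Lambda_{p-1}=(1-\Delta)\Lambda\qquad\text{for }S=\{y_1\ge1\}.
\end{equation}
Splitting off $d$ walks that leave the wall together gives
\begin{equation}\label{eq:B}
 \|\one_{\{\ell\ge l+d\}}T\one_{\{\ell=l\}}\|\le2^{-d}\Lambda .
\end{equation}

Next, suppose that $m$ specified consecutive walks have half-heights in $[1,H]$ throughout both $S$ and $S'$. Raise these half-heights by $0,1,\dots,m-1$, starting from the lowest. The walks become non-intersecting, with endpoints in $[1,H+m-1]$, and they cannot reach the wall during the move. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, their weight is the determinant of the single-walk weights. Their operator is thus the $m$th exterior power of the tridiagonal matrix $(\frac14,\frac12,\frac14)$ of size $H+m-1$. The eigenvalues of that matrix are $\cos^2\frac{\pi j}{2(H+m)}$ for $1\le j<H+m$. The product of the largest $m$ is at most the $m$th, so
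\begin{equation}\label{eq:C}
 \|\one_ST\one_{S'}\|\le\Lambda\cos^2\frac{\pi m}{2(H+m)} .
\end{equation}

\paragraph{Localisation.} For a bounded function $\chi$, the equation $T\psi=\Lambda\psi$ gives
\begin{equation}\label{eq:identity}
 \Lambda\|\chi\psi\|^2-\langle\chi\psi,T\chi\psi\rangle
 =\frac12\sum_{y,y'}T(y,y')\psi(y)\psi(y')\bigl(\chi(y)-\chi(y')\bigr)^2 .
\end{equation}
Suppose that $\chi$ vanishes outside $S$, that it changes by at most $L$ in one move, and that $\|\one_ST\one_S\|\le(1-\gamma)\Lambda$. Every non-zero term on the right has $y\in S$ or $y'\in S$. Therefore
\begin{equation}\label{eq:loc}
 \gamma\sum_y\chi(y)^2\pi(y)\le L^2\,\pi(S).
\end{equation}
Each $y_i$ changes by at most $1$ in a move. Taking $\chi=\min(y_1,N)$, using \eqref{eq:A} and letting $N\to\infty$, we find
\begin{equation}\label{eq:moment}
 \sum_y y_1^2\,\pi(y)\le1/\Delta .
\end{equation}

Put $r_0=1$ and $r_s=2^{s+3}$ for $s\ge1$. Define $q_s(i)=\pi(y_i\ge r_s)$ for $s\ge0$ and $1\le i\le p$, and also $q_0(0)=1$. Let
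\[
 \beta=2^{1/200},\qquad K=\sup_{s,i}4^s\beta^iq_s(i).
\]
By \eqref{eq:moment}, $4^sq_s(i)\le1/\Delta$. So $K$ is finite, and the terms with $i\le200$ are at most $2/\Delta$. We show that every other term is at most $\frac34K$. In the next two paragraphs $1\le i\le p-200$.

\paragraph{Away from the wall.} Let $s\ge1$ and $r=r_s\ge16$. Take $\chi=\chi_-(y_{i+200})\chi_+(y_i)$, where $\chi_-$ rises linearly from $0$ to $1$ on $[r/2,r]$, $\chi_+$ falls linearly from $1$ to $0$ on $[2r,3r]$, and both are constant elsewhere. Then $L=3/r$ and $S=\{y_{i+200}>r/2,\ y_i<3r\}$. By \eqref{eq:C} with $m=201$ and $H=3r$, and since $\sin(\pi x/2)\ge x$ on $[0,1]$, we may take $\gamma=(201/(3r+201))^2$. Thus
\[
 \frac{L^2}{\gamma}=9\Bigl(\frac3{201}+\frac1r\Bigr)^2<\frac1{16}.
\]
If $y_{i+200}\ge r$, then either $y_i\ge2r$ or $\chi=1$. So \eqref{eq:loc} gives
\[
 q_s(i+200)\le q_{s+1}(i)+\tfrac1{16}\,q_{s-1}(i+200).
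\]
Hence $4^s\beta^{i+200}q_s(i+200)\le\frac12K+\frac14K$.

\paragraph{Next to the wall.} We have
\[
 q_0(i+200)\le q_1(i)+\pi(S),\qquad S=\{\ell\ge i+200,\ y_i<16\}.
\]
To bound $\pi(S)$ we use $\Lambda\one_S\psi=\one_ST\psi$. Any state $y'$ that is one move from $S$ has $y_i'\le16$. If $\ell(y')\ge i+100$, then walks $i,\dots,i+100$ lie in $[1,16]$ at both ends of the move, and \eqref{eq:C} applies with $\cos^2(101\pi/234)\le(16\pi/234)^2<1/20$. Otherwise $\ell(y')=i+200-d$ for some $d>100$, and \eqref{eq:B} applies. Therefore
\[
 \sqrt{\pi(S)}\le\frac1{20}\sqrt{q_0(i+100)}+\sum_{d=101}^{i+200}2^{-d}\sqrt{q_0(i+200-d)} .
\]
Inserting $q_0(l)\le K\beta^{-l}$ gives
\[
 \beta^{i+200}\pi(S)\le K\Bigl(\frac{2^{1/4}}{20}+\sum_{d>100}\bigl(\sqrt\beta/2\bigr)^d\Bigr)^2\le\frac K4 .
\]
Hence $\beta^{i+200}q_0(i+200)\le\frac12K+\frac14K$.

\paragraph{Conclusion.} We have shown that $K\le\max(2/\Delta,\frac34K)$, and so $K\le2/\Delta$. In particular
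\begin{equation}\label{eq:rho}
 \rho:=\pi(\ell=p)=q_0(p)\le2\beta^{-p}/\Delta .
\end{equation}
By \eqref{eq:shift}, the restriction of $T$ to $\{\ell<p\}$ is a copy of $T_{p-1}$. Take $\chi=\one_{\{\ell<p\}}$ in \eqref{eq:identity}. The left-hand side is at least $\Lambda\Delta(1-\rho)$ and the right-hand side is at most $\Lambda\rho$. Hence $\Delta\le2\rho$, and \eqref{eq:rho} gives $\Delta^2\le4\beta^{-p}$. Substituting in \eqref{eq:convert}, we obtain $4-a_p\le8\sqrt2\cdot2^{-p/800}$, which implies the upper bound in \eqref{eq:rate}.

\subsection{Layering}

For $a_k<a<a_{k+1}$ the $p$-walk model lies in phase $\min(k,p)$. Combining this with \eqref{eq:local}, \eqref{eq:quadratic}, \eqref{eq:three} and \eqref{eq:rate} proves our second result.

\begin{theorem}\label{thm:layers}
There is a sequence $2=a_1<a_2<\dots<4$ with the following properties for the weights $w_j=a^j$.
\begin{enumerate}
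\item For every $p$, the free energy $\kappa_p(a)$ is analytic on $(0,\infty)$ except at $a_1,\dots,a_p$. At each of these points it is continuously differentiable and its second derivative has a finite, positive jump. The $k$th walk is adsorbed exactly when $a>a_k$.
\item For every $k\ge1$,
\[
 \tfrac29\,16^{-k}\le4-a_k\le12\cdot2^{-k/800}.
\]
Consequently the number of walks that the wall can adsorb, $\#\{k:a_k<a\}$, lies between two positive multiples of $\log\frac1{4-a}$ as $a\uparrow4$.
\item For every $p$ and every $a>0$,
\[
 0\le\kappa_p(a)-\tfrac p2\log\max(4,a)\le\tfrac12\log3 .
\]
\end{enumerate}
\end{theorem}

The point $a_2$ is the one located near $3.301$ in \cite{ORW}. By part~3, the free energy per walk converges to $\frac12\log\max(4,a)$ as $p\to\infty$. The second-order transitions thus accumulate at a first-order transition of the infinite stack.

\section{Discussion}\label{sec:disc}

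\subsection{Nature of the solution}

Our description of the free energy is recursive, through \eqref{eq:omega} and \eqref{eq:root}. For two walks the series $P_2$ is known explicitly \cite{ORW}. We have not found a closed form for $P_k$ with $k\ge3$ and general weights. We have also not classified the singularities at the codimension-two junctions of the phase diagram. The constants in \eqref{eq:rate} were chosen for ease of proof. It remains open whether $(4-a_k)^{1/k}$ converges.

\subsection{Other choices of the energies}

If $w_1=\dots=w_p=a$, then \eqref{eq:omega} gives $v_j\le\frac12$ for $j\ge2$. This accounts for the single transition found in \cite{BEO,OEB,Kr}. Now change only the last weight, to $w_p=d$. If $G$ is the generating function at $d=a$, known from those papers, then \eqref{eq:renewal} gives
\[
 G_p=\frac{aG}{d+(a-d)G},
\]
just as in \cite{ORW}. Only phases $0$, $1$ and $p$ occur. By Theorem~\ref{thm:diagram}, both boundaries of phase $p$ are first order once $p\ge3$. In this family, the continuous transition between the $a$-rich and $d$-rich phases is therefore special to two walks.

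Finally, suppose that each additional walk at a site gains strictly less energy than the one before, so that $w_0,\dots,w_p$ is strictly log-concave. Such a point cannot lie on a first-order boundary \eqref{eq:boundary}. If it did, a small increase in $w_k$ would preserve log-concavity and give $\Delta_k>0=\Delta_{k-1}$, contrary to \eqref{eq:concave}. Walks with such energies can cross the boundaries of Theorem~\ref{thm:diagram} only by adsorbing one at a time.

\end{document}
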